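\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\La{\Lambda}
\def\si{\sigma}
\def\ga{\gamma}
\def\eps{\epsilon}
\def\la{\lambda}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\mm{{\mathfrak m}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The critical vertical coupling in layered systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising model on $\Z\times\Z$ whose horizontal lines carry a ferromagnetic Kac interaction of range $\ga^{-1}$ and are coupled by a nearest neighbor interaction of strength $\eps$. For every $\beta$ above the mean field critical value we prove that the critical $\eps$ is asymptotic to $C\ga^{1/2}e^{-\bar F/\ga}$ as $\ga\to0$, with explicit $C$ and $\bar F$. When $\eps$ is $\la\ge1$ times the critical value, the spontaneous magnetization converges to $(1-\la^{-2})^{1/8}$ times the mean field one. A phase transition was previously known for $\eps$ equal to a power of $\ga$.
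\end{abstract}

\section{Introduction}

We study spins $\si(x,i)=\pm1$, $(x,i)\in\Z\times\Z$, with formal Hamiltonian
\begin{equation}\label{1.1}
H_{\ga,\eps}=-\frac12\sum_i\sum_{x\ne y}J_\ga(x,y)\si(x,i)\si(y,i)-\eps\sum_{x,i}\si(x,i)\si(x,i+1).
\end{equation}
Here $\eps>0$, $J_\ga(x,y)=\ga J(\ga(x-y))$, and $J$ is an even $C^\infty$ probability density supported in $[-1,1]$. The horizontal lines are called layers. The inverse temperature $\beta>1$ is fixed, and $m_\beta$ is the positive root of $m=\tanh(\beta m)$. We write $\mu^\pm_{\ga,\eps}$ for the plus and minus DLR measures, and $\mu^{\rm per}_{\ga,\eps,\La}$ for the periodic Gibbs measure in a square $\La$.

Fontes, Marchetti, Merola, Presutti and Vares \cite{FMMPV} proved that if $\eps=\ga^A$, with $A\ge2$ fixed, then for small $\ga$ we have $\mu^+_{\ga,\eps}\ne\mu^-_{\ga,\eps}$ and
\begin{equation}\label{1.2}
\lim_{\La\uparrow\Z^2}\mu^{\rm per}_{\ga,\eps,\La}=\tfrac12\big(\mu^+_{\ga,\eps}+\mu^-_{\ga,\eps}\big),
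\end{equation}
and moreover
\begin{equation}\label{1.3}
\lim_{\ga\to0}\mu^\pm_{\ga,\eps}(\si(x,i))=\pm m_\beta .
\end{equation}
Our aim is to find the exact asymptotics of
\[
\eps_c(\ga)=\inf\{\eps>0:\ \mu^+_{\ga,\eps}\ne\mu^-_{\ga,\eps}\},
\]
and to describe how the magnetization grows from $0$ to $m_\beta$ beyond this threshold.

The answer involves the instanton of one layer. Let
\[
I(m)=-\tfrac{1+m}2\log\tfrac{1+m}2-\tfrac{1-m}2\log\tfrac{1-m}2,\qquad W(m)=p-\tfrac\beta2m^2-I(m),
\]
with $p$ such that $W(\pm m_\beta)=0$. On $\mathcal N=\{u:\R\to[-1,1]:\ u-m_\beta\sgn\in L^2\}$ consider
\begin{equation}\label{1.4}
F(u)=\int W(u(r))\,dr+\frac\beta4\iint J(r-r')\big(u(r)-u(r')\big)^2dr\,dr',
\end{equation}
which is $\beta$ times the Lebowitz--Penrose excess free energy. Its minimizers are the translates of an odd increasing function $\bar m$, the instanton (see Lemma \ref{L2}). Put
\begin{equation}\label{1.5}
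\bar F=F(\bar m),\qquad a=\int\frac{(\bar m')^2}{1-\bar m^2},\qquad \D=\det\big[(\mathcal L+\Pi)\mathcal L_0^{-1}\big],
\end{equation}
where the operators on $L^2(\R)$ are
\[
\mathcal Lw=w-\beta(1-\bar m^2)J*w,\quad \mathcal L_0w=w-\beta(1-m_\beta^2)J*w,\quad
\Pi w=\frac{\bar m'}a\int\frac{\bar m'w}{1-\bar m^2}.
\]
We shall see that the Fredholm determinant $\D$ is well defined and positive. Finally, let $\mm(\la)=0$ for $\la\le1$ and $\mm(\la)=(1-\la^{-2})^{1/8}$ for $1<\la\le\infty$.

\begin{thm}\label{T1}
Fix $\beta>1$.
\begin{itemize}
\item[(i)] As $\ga\to0$,
\begin{equation}\label{1.6}
\eps_c(\ga)=\frac{1+o(1)}{\beta m_\beta^2}\,\sqrt{\frac{a\,\ga}{2\pi\D}}\;e^{-\bar F/\ga}.
\end{equation}
\item[(ii)] If $\eps=\eps(\ga)\to0$ and $\eps/\eps_c(\ga)\to\la\in[0,\infty]$, then
\begin{equation}\label{1.7}
\lim_{\ga\to0}\mu^\pm_{\ga,\eps}(\si(x,i))=\pm m_\beta\,\mm(\la).
\end{equation}
\item[(iii)] Let $\eps=\eps(\ga)>0$ be arbitrary. Then \eqref{1.2} holds for all small $\ga$, while \eqref{1.3} holds if and only if $\eps\to0$ and $\eps\,\ga^{-1/2}e^{\bar F/\ga}\to\infty$.
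\end{itemize}
\end{thm}

The proof rests on the following picture. An isolated layer alternates between the magnetizations $\pm m_\beta$, with interfaces at a mean distance $\xi$ which is exponentially large in $\ga^{-1}$. On this scale it looks like $m_\beta$ times a nearest neighbor chain at low temperature. In boxes of finitely many layers and of length of order $\xi$, our system is therefore close to a very anisotropic nearest neighbor model, which is critical at $\beta m_\beta^2\eps\xi\approx1$.

The main point is to pass from such boxes to infinite volume arbitrarily close to the threshold. Contours as in \cite{FMMPV} are not rare there, and our graph is not planar, so crossing paths cannot be glued. We use instead the random cluster representation and glue clusters by their density. The magnetization in a box with plus boundary conditions bounds from above the density of sites in large clusters. The two point function in a box with free boundary conditions then shows that one cluster contains almost all these sites. Both are spin correlations in finite boxes, so they can be read from the nearest neighbor model. Sections \ref{S2}--\ref{S4} contain the estimates we need on one layer, Section \ref{S5} the comparison, and Section \ref{S6} the passage to infinite volume.

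Two questions are left open.
\begin{itemize}
\item Does the magnetization vanish with exponent $1/8$ as $\eps\downarrow\eps_c(\ga)$ at fixed $\ga$? In \eqref{1.7} the limit $\ga\to0$ is taken first.
\item If the layers are indexed by $\Z^d$, $d\ge2$, does \eqref{1.6} hold with an extra factor given by the critical point of the $d$-dimensional quantum Ising model?
\end{itemize}

\noindent{\bf Comments.}
Layered Kac models go back to \cite{KH}; see also \cite{Bod}. The later papers \cite{FMMPV2,CCP,MVX} concern $\beta=1$ or a fixed $\eps$. For $\beta>1$ and vanishing $\eps$ the closest earlier result is that of \cite{FMMPV}. The exponential scale of the interfaces on one layer and their jump process limit are due to Cassandro, Orlandi and Presutti \cite{COP}, and a renewal structure is found in \cite{CMP}. We give a complete treatment of one layer because we need boundary conditions and the prefactor. The function $\mm$ is Pfeuty's magnetization of the quantum Ising chain \cite{Pf}. The idea that this chain governs weakly coupled classical chains is familiar in physics, see \cite{Todo}. Statement \eqref{1.2} is by now a consequence of a theorem of Raoufi \cite{Ra}.

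\section{Coarse graining}\label{S2}

Constants $c,C>0$ depend only on $\beta$, $J$ and parameters which have been fixed, and $\ga$ is always small enough. We write $O(\ga^\infty)$ for errors smaller than any power of $\ga$. Standard correlation inequalities are used freely, see \cite{FV,Gr}.

Until the end of Section \ref{S4} there is a single layer, with spins $\si_x$. We add the terms $x=y$ to the energy, which changes it by a constant, and regard $J_\ga$ as a matrix. By Poisson summation, a Riemann sum of mesh $\ga$ of a smooth function with integrable derivatives equals the integral up to $O(\ga^\infty)$. In particular the rows of $J_\ga$ sum to $1+O(\ga^\infty)$. We set
\[
R=\lceil\ga^{-1}\rceil,\qquad \delta=1/20,\qquad N=\lceil\ga^{-\delta}\rceil,
\]
and call ``blocks'' the intervals $[kR,(k+1)R)$. A ``profile'' is a map $u:\Z\to[-1,1]$, and
\[
\F(u)=\sum_xW(u_x)+\frac\beta4\sum_{x,y}J_\ga(x,y)(u_x-u_y)^2 .
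\]
We denote by $\av{\cdot,\cdot}$ and $\|\cdot\|$ the $\ell^2$ product and norm. For periodic or antiperiodic profiles, these and the sum over $x$ in $\F$ refer to one period. The functionals $F_\Delta$ and $\F_\Delta$ are obtained by restricting both variables to $\Delta$.

\begin{lem}\label{L1}
If $\Delta\subset\R$ is an interval of length $2$, then $F_\Delta(u)\ge c\min_\pm\int_\Delta(u\mp m_\beta)^2$. If $\Delta$ is a pair of consecutive blocks, then $\F_\Delta(u)\ge c\min_\pm\sum_\Delta(u_x\mp m_\beta)^2$. Consequently there is $c_1>0$ such that
\begin{equation}\label{2.1}
\ga\F(u)\le c_1\quad\Longrightarrow\quad\min_\pm\|u\mp m_\beta\|^2\le C\F(u).
\end{equation}
\end{lem}

\begin{proof}
The form $\mathcal E(s)=\iint_{\Delta^2}J(r-r')(s(r)-s(r'))^2$ is given by a multiplication operator, bounded below by $1$, minus a compact one. If $\mathcal E(s)=0$ then $s$ is locally constant, because $J>0$ on an open interval. Thus $\mathcal E(s)\ge c\int_\Delta(s-\bar s)^2$, where $\bar s$ is the mean of $s$. For $s=\sgn u$ the last integral is at least $\frac12\min_\pm\int_\Delta(s\mp1)^2$. Since $W(u)\ge c(u-m_\beta s)^2$, we also have $\mathcal E(s)\le CF_\Delta(u)$, and the first claim follows.

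The bound on $\mathcal E$ extends to intervals of length in $[2,3]$ by covering them with two intervals of length $2$. Discretization changes $\mathcal E(s)$ by $O(\ga)\int(s-\bar s)^2$, so the same proof works on the lattice. If $c_1$ is small, overlapping pairs of blocks select the same sign, which gives \eqref{2.1}.
\end{proof}

The following facts on the instanton are essentially known \cite{DOPT,Pr}. We include a short proof under our hypotheses on $J$. Recall that $\beta(1-m_\beta^2)<1$.

\begin{lem}\label{L2}
(a) The minimizers of $F$ on $\mathcal N$ are the translates of a smooth odd function $\bar m=\tanh(\beta J*\bar m)$ with $\bar m'>0$. The difference $\bar m-m_\beta\sgn$ and all the derivatives of $\bar m$ decay exponentially.

(b) If $u_k\in\mathcal N$ and $F(u_k)\to\bar F$, then $\inf_z\|u_k-\bar m(\cdot-z)\|_{L^2}\to0$.

(c) For all $w\in L^2(\R)$,
\begin{equation}\label{2.2}
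\beta\int w\,J*w-\frac1a\Big(\int\frac{\bar m'w}{1-\bar m^2}\Big)^2\le(1-c)\int\frac{w^2}{1-\bar m^2}.
\end{equation}
\end{lem}

\begin{proof}
For $u\in\mathcal N$ let $v=\tanh(\beta J*u)-u$. Since $I''\le-1$, for $s\in[0,1]$ we have $F(u+sv)\le F(u)-\frac s2(1-s\beta)\|v\|_{L^2}^2$. Hence minimizers solve $u=\tanh(\beta J*u)$. Also, a minimizing sequence $u_k$ is asymptotically close in $L^2$ to a uniformly Lipschitz one, so it is precompact in $L^2_{\rm loc}$ after any translations.

By Lemma \ref{L1}, $u_k$ is within a small fixed $L^2$ distance of $m_\beta$ or $-m_\beta$ on all but boundedly many intervals $[j,j+2]$. Along a subsequence the exceptional intervals form groups of bounded diameter at diverging mutual distances. Across one group the sign changes from $-$ to $+$. Translate this group to the origin and take a limit $u$ in $L^2_{\rm loc}$. Then $u\in\mathcal N$ by Lemma \ref{L1}, and $u$ is a minimizer by Fatou's lemma. It follows that the energy of $u_k$ outside a large interval is small. Lemma \ref{L1} then gives $u_k-u\to0$ in $L^2(\R)$.

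If $u,v$ are minimizers, so is $u\vee v$, because $F(u\vee v)+F(u\wedge v)\le F(u)+F(v)$. Two ordered solutions which agree at $r$ agree on $r+\{J>0\}$, and by iteration everywhere. Thus two minimizers which agree at one point coincide. Applied to translates and to $-u(-\cdot)$, this gives strict monotonicity, uniqueness up to translations, and oddness. This also completes the proof of (b). Next, $\bar m'=\beta(1-\bar m^2)J*\bar m'>0$. For large $r$ the equation gives $m_\beta-\bar m(r)\le(1-c)(m_\beta-\bar m(r-1))$, hence exponential decay. The derivatives are treated by differentiating the equation.

For (c), let $K=\beta\sqrt{1-\bar m^2}\,J\sqrt{1-\bar m^2}$ and $\chi=\bar m'/\sqrt{1-\bar m^2}$. Then $K\chi=\chi$, $\int\chi^2=a$, and
\[
\int v(1-K)v=\frac12\iint K(r,r')\chi(r)\chi(r')\Big(\frac v\chi(r)-\frac v\chi(r')\Big)^2 .
\]
So $K\le1$ and the eigenvalue $1$ is simple. It is isolated because $K-\beta(1-m_\beta^2)J$ is compact. This is \eqref{2.2} for $w=\sqrt{1-\bar m^2}\,v$.
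\end{proof}

We need a smaller error than the one given by the usual block spins. We obtain it by grouping configurations according to their local fields, in the spirit of \cite{BM}. Let $\La$ be an interval of at most $10NR$ sites. Vectors on $\La$ are extended by zero, periodically or antiperiodically, according to the boundary conditions. We write $u\sim\si$ if
\[
\|J_\ga(u-\si)\|_\infty\le\ga^3\quad\text{and}\quad\Big|\ga\sum_{x\in\Delta}(u_x-\si_x)\Big|\le4\ga^\delta\ \text{ for all intervals }\Delta\subset\La .
\]

\begin{lem}\label{L3}
Let $\Phi(u)$ be an affine function plus $\frac12\av{u,Qu}$, where $Q$ is symmetric and $\|Qv\|_\infty\le C\|J_\ga v\|_\infty$ for all $v$. Put $\hat\Phi(u)=\Phi(u)+\sum_\La I(u_x)$. For every $A\subset\{\pm1\}^\La$,
\[
\log\sum_{\si\in A}e^{\Phi(\si)}\le\ga^{-3\delta}+\sup_{\si\in A}\,\sup_{u\sim\si}\hat\Phi(u),\qquad
\log\sum_\si e^{\Phi(\si)}\ge\sup_u\hat\Phi(u)-CN .
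\]
\end{lem}

\begin{proof}
Cut $\La$ into at most $C\ga^{-2\delta}$ intervals $\Delta$ of at most $\ga^{\delta-1}$ sites. Put two configurations in the same cell if they have the same moments $\sum_\Delta\si_x(x-\min\Delta)^j$, for $0\le j<80$ and all $\Delta$. There are at most $\exp(C\ga^{-2\delta}\log\ga^{-1})$ cells. By Taylor's formula, $J_\ga\si$ varies by $O(\ga^{80\delta})=O(\ga^4)$ on a cell.

Let $A'$ be the intersection of $A$ with a cell, $\nu$ the probability on $A'$ proportional to $e^\Phi$, and $u=\nu(\si)$. Then $u\sim\si$ for all $\si\in A'$. The number $\log\sum_{A'}e^\Phi$ equals $\nu(\Phi)$ plus the entropy of $\nu$. The first term is $\Phi(u)+O(|\La|\ga^3)$, and the second is at most $\sum I(u_x)$. This proves the upper bound. The lower bound follows from the Gibbs variational principle with product measures, since $Q_{xx}=O(\ga)$.
\end{proof}

\section{The weight of an interface}\label{S3}

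Let $n=3NR$ and $L=\ga n$. Denote by $Z^{\rm per}$ and $Z^{\rm ap}$ the sums of $\exp\{\frac\beta2\av{\si,J_\ga\si}-pn\}$ over the configurations with $\si_{x+n}=\si_x$ and $\si_{x+n}=-\si_x$, respectively. For these weights $\hat\Phi=-\F+O(\ga^\infty)$.

\begin{prop}\label{P1}
$Z^{\rm ap}/Z^{\rm per}=(1+o(1))\,n\kappa$, where $\kappa=\sqrt{a\ga/(2\pi\D)}\;e^{-\bar F/\ga}$.
\end{prop}

The proof takes the rest of this section. It is a Laplace expansion in which the position of the interface is a collective coordinate, as in \cite{La}.

With a fixed smooth cutoff, modify $\bar m$ so that it equals $\pm m_\beta$ near $\pm L/2$. Extend it from $[-L/2,L/2]$ to an $L$-antiperiodic function $\tilde m$. On $[-3L/4,3L/4]$ the difference $\tilde m-\bar m$ and its derivatives are $O(\ga^\infty)$. For $z\in\R/2L\Z$ set
\[
M_z(x)=\tilde m(\ga x-z),\quad M'_z(x)=\tilde m'(\ga x-z),\quad e_z=\beta J_\ga M'_z,\quad g(u,z)=\av{u-M_z,e_z}.
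\]
Up to errors $O(\ga^\infty)$,
\begin{equation}\label{3.1}
\tanh^{-1}M_z=\beta J_\ga M_z,\quad\F(M_z)=\frac{\bar F}\ga,\quad e_z=\frac{M_z'}{1-M_z^2},\quad\ga\av{M'_z,e_z}=a .
\end{equation}
Since $J_\ga$ is symmetric,
\begin{equation}\label{3.2}
|\ga g(u,z)|\le C\|J_\ga(u-M_z)\|_\infty,\qquad|\ga\partial_zg(u,z)-a|\le C\|J_\ga(u-M_z)\|_\infty+O(\ga^\infty).
\end{equation}
We treat the two boundary conditions together. In the antiperiodic case let $M=M_z$ and $Q=\beta J_\ga-\frac\ga a\,e_z\otimes e_z$. In the periodic case let $M\equiv m_\beta$ and $Q=\beta J_\ga$. In both cases $Q$ is as in Lemma \ref{L3}. Put $D={\rm diag}(1-M^2)$, $v=u-M$, and
\[
f(v)=\tfrac12\av{v,Qv},\qquad h(v)=\sum_x\big[I(M(x))-I(u_x)-v_x\tanh^{-1}M(x)\big]\ge\tfrac12\|v\|^2 .
\]
By \eqref{3.1},
\begin{equation}\label{3.3}
\F(u)=\F(M)+h(v)-\tfrac\beta2\av{v,J_\ga v}+O(\ga^\infty).
\end{equation}
All the estimates below are uniform in $z$.

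\begin{lem}\label{L4}
For all $v$ we have $\av{v,Qv}\le(1-c)\av{v,D^{-1}v}$. There is $d_0>0$ such that $h(v)-sf(v)\ge c\|v\|^2$ whenever $\ga\|v\|^2\le d_0$ and $0\le s\le1$.
\end{lem}

\begin{proof}
The first claim is clear in the periodic case. In the antiperiodic case, choose two consecutive blocks in $\{L/4\le\ga x-z\le3L/4\}$ on which $\sum v_x^2\le C\|v\|^2/N$. Take the period which ends between them, and view $v$ there as a step function of $\ga x-z$, extended by zero. Then \eqref{2.2} gives the claim, with an error $O(\ga+N^{-1})\|v\|^2$.

For the second claim put $b=(\ga\|v\|^2)^{1/4}$, $v''=v\mathbf 1_{|v|>b}$ and $v'=v-v''$. Then $\|v''\|_1\le\|v\|^2/b$, and $\|Q(v+v')\|_\infty\le Cb^2$ by the Cauchy--Schwarz inequality. So $|f(v)-f(v')|\le Cb\|v\|^2$. On the other hand
\[
h(v)\ge\tfrac12\|v''\|^2+\tfrac12(1-Cb)\av{v',D^{-1}v'},
\]
and we conclude by applying the first claim to $v'$.
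\end{proof}

We use two accuracies, $t=\ga^{2/5}$ and $\bar t=\ga^{1/4}$. Note that $t^2/\ga=\ga^{-4\delta}$.

\begin{lem}\label{L5}
Under the antiperiodic Gibbs measure, with probability $1-O(\ga^\infty)$ there are $u\sim\si$ and $z$ with $\ga\|u-M_z\|^2\le t^2$. In that case $\|J_\ga(\si-M_z)\|_\infty\le Ct$. The same holds under the periodic measure, with $\pm m_\beta$ in place of $M_z$.
\end{lem}

\begin{proof}
The periodic case follows from \eqref{2.1} and Lemma \ref{L3}.

Let $u$ be antiperiodic with $\ga\F(u)\le\bar F+t^2$. By Lemma \ref{L1} there are two consecutive blocks on which $\ga\sum(u_x-m_\beta)^2\le C/N$. Take the period which ends between them, and continue $u$ by $m_\beta$ to its right and by $-m_\beta$ to its left. This gives a step function in $\mathcal N$ with $F\le\bar F+o(1)$. By Lemma \ref{L2}(b) it is within $o(1)$ of some $\bar m(\cdot-z_0)$ in $L^2$. The distance of $z_0$ from the ends of the period must then diverge, and so $\ga\|u-M_{z_0}\|^2=o(1)$. By \eqref{3.2} there is $z=z_0+o(1)$ with $g(u,z)=0$. For this $z$, \eqref{3.3} and Lemma \ref{L4} give $\F(u)\ge\bar F/\ga+c\|u-M_z\|^2-O(\ga^\infty)$.

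Hence any $u$ with $\inf_z\ga\|u-M_z\|^2\ge t^2$ has $\F(u)\ge\bar F/\ga+c\ga^{-4\delta}$. Lemma \ref{L3} concludes the proof.
\end{proof}

Let $E_M$ be the expectation for independent spins with means $M$. With $v=\si-M$, define
\[
Y_M(s)=E_M\big[e^{sf(v)}\mathbf 1\{\|J_\ga v\|_\infty\le\bar t\}\big],\qquad0\le s\le1 .
\]

\begin{lem}\label{L6}
$Y_M(1)=(1+o(1))\det(1-DQ)^{-1/2}$.
\end{lem}

\begin{proof}
Let $\nu_s$ be the probability with normalization $Y_M(s)$. Hoeffding's inequality gives $Y_M(0)=1-O(\ga^\infty)$. Since $E_Mf=O(N)$ and $|f|\le Cn$, Jensen's inequality gives $Y_M(s)\ge e^{-CN}$.

Suppose that $u\sim\si$ and $t<\|J_\ga(\si-M)\|_\infty\le\bar t$. Then $w=u-M$ satisfies $\ga\|w\|^2\ge ct^2$ and $|f(w)|\le Cn\bar t=o(\ga^{-1})$. Thus $h(w)-sf(w)\ge c\|w\|^2$: use Lemma \ref{L4} if $\ga\|w\|^2\le d_0$, and $h(w)\ge\frac12\|w\|^2$ otherwise. By Lemma \ref{L3},
\[
\nu_s(\|J_\ga v\|_\infty>t)=O(\ga^\infty).
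\]
Outside this event the constraint allows both values of $\si_x$ given the other spins. The conditional mean of $v_x$ is then
\[
\tanh\big(\tanh^{-1}M(x)+s(Qv)_x+O(\ga)\big)-M(x)=sD_{xx}(Qv)_x+O(t^2).
\]
Now $(Qv)_y-Q_{xy}v_x$ does not depend on $\si_x$, and it is $O(t)$ outside the same event. Also $Q_{xy}=O(\ga)$ and $\nu_s(v_x^2)=D_{xx}+O(t)$. Therefore the matrix $X_{xy}=\nu_s(v_x(Qv)_y)$ satisfies
\[
X=DQ+sDQX+E,\qquad\max|E_{xy}|\le Ct^3 .
\]
By Lemma \ref{L4}, $(1-sDQ)^{-1}$ has bounded operator norm. The Hilbert--Schmidt norms of $Q$ and $E$ are $O(N^{1/2})$ and $O(nt^3)$. So
\[
\Tr[(1-sDQ)^{-1}E]=\Tr E+\Tr[(1-sDQ)^{-1}sDQE]=O(N^{1/2}nt^3)=O(\ga^{1/8}).
\]
Hence $\frac d{ds}\log Y_M(s)=\frac12\Tr X=-\frac12\frac d{ds}\log\det(1-sDQ)+o(1)$, and we integrate in $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
For antiperiodic $\si$ put
\[
\Psi(\si)=\sqrt{\frac a{2\pi\ga}}\int_0^{2L}\mathbf 1\{\|J_\ga(\si-M_z)\|_\infty\le\bar t\}\,e^{-\ga g(\si,z)^2/2a}\,dz .
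\]
If $z,z'$ are at distance $d$ in $\R/2L\Z$, then $c\min(1,d)\le\|J_\ga(M_z-M_{z'})\|_\infty\le Cd$. So the integral is carried by an interval of length $C\bar t$, on which $\ga\partial_zg=a+o(1)$. Taking $g$ as variable gives $\Psi\le1+o(1)$.

If $\|J_\ga(\si-M_{z_0})\|_\infty\le Ct$ for some $z_0$, the domain of integration contains $\{|z-z_0|\le c\bar t\}$. By \eqref{3.2} its image under $g$ contains $[-c\bar t/\ga,c\bar t/\ga]$, so that $\Psi=1+o(1)$. By Lemma \ref{L5} we may thus insert $\Psi$ in $Z^{\rm ap}$ at the price of a factor $1+o(1)$. Expanding the energy around $M_z$ with \eqref{3.1}, and using Lemma \ref{L5} also in the periodic case, we get
\begin{equation}\label{3.4}
Z^{\rm ap}=(1+o(1))\sqrt{\frac a{2\pi\ga}}\,e^{-\bar F/\ga}\int_0^{2L}Y_{M_z}(1)\,dz,\qquad Z^{\rm per}=(2+o(1))\,Y_{m_\beta}(1).
\end{equation}

It remains to compare the determinants. Let $K_0=\beta(1-m_\beta^2)J_\ga$. The traces of $K_0^k$ on periodic and on antiperiodic vectors agree for $k<L$, and are always bounded by $CL(1-c)^k$. By the series of the logarithm, the two versions of $\det(1-K_0)$ have ratio $1+o(1)$. On antiperiodic vectors $(1-DQ)(1-K_0)^{-1}=1+B_\ga$, where
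\[
B_\ga=\Big[\beta(M_z^2-m_\beta^2)J_\ga+\frac\ga a\,De_z\otimes e_z\Big]\sum_{k\ge0}K_0^k .
\]
Use the variables $r=\ga x-z$ and $r'=\ga y-z$ in $[-L/2,L/2)$. Then $\ga^{-1}B_\ga(x,y)$ is bounded by $Ce^{-c(|r|+|r'|)}$, and it converges locally uniformly to the kernel of $(\mathcal L+\Pi)\mathcal L_0^{-1}-1$. By Hadamard's inequality and dominated convergence in the Fredholm series, $\D$ is well defined and $\det(1+B_\ga)\to\D$. In particular $\D\ge0$. By \eqref{2.2} the operator $\mathcal L+\Pi$ is invertible, so $\D\ne0$. Now \eqref{3.4} and Lemma \ref{L6} give
\[
Z^{\rm ap}/Z^{\rm per}=(1+o(1))\,L\sqrt{a/(2\pi\ga\D)}\;e^{-\bar F/\ga}=(1+o(1))\,n\kappa .\qedhere
\]
\end{proof}

\section{One layer on the exponential scale}\label{S4}

Let $X_k\in\{\pm1\}^R$ be the configuration in the $k$-th block. Let $T$ be the transfer matrix between blocks, with Perron eigenvalue $\la_0$ and right eigenvector $\psi$. Under the Gibbs measure $\mathbb P$ of the layer, $(X_k)$ is the stationary Markov chain with transition matrix $P(s,s')=T(s,s')\psi(s')/(\la_0\psi(s))$. Its invariant law $\pi$ and the vector $\psi$ are even under spin flip. Thus
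\begin{equation}\label{4.1}
\frac{Z^{\rm ap}}{Z^{\rm per}}=\frac{\sum_sP^{3N}(s,-s)}{\sum_sP^{3N}(s,s)} .
\end{equation}
We write $\mathbb P_s$ for the chain started at $s$. Its law given $X_k=s'$ is denoted by $\mu_k^{s,s'}$, and is the Gibbs measure with boundary conditions $s,s'$. Put $p_k(s,s')=P^k(s,s')/\pi(s')$. The entries of $T$ are within factors $e^{C/\ga}$ of each other, so $p_k\le e^{C/\ga}$ for $k\ge1$.

For $0<\zeta<m_\beta/2$, let $G_\pm(\zeta)$ be the set of $s$ such that $|\ga\sum_{x\in\Delta}(s_x\mp m_\beta)|\le\zeta$ for all subintervals $\Delta$ of the block. Let $G(\zeta)=G_+(\zeta)\cup G_-(\zeta)$. By summation by parts, the field generated by $s\in G_\pm(\zeta)$ differs by at most $C\zeta$ from the one generated by $\pm m_\beta$. By reflection, all the statements below hold also for the reversed chain.

\begin{lem}\label{L7}
Fix $\zeta'\in(0,m_\beta/2)$ and let $1\le k\le10N$.

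(a) For all $s,s'$, $\mu_k^{s,s'}(X_j\notin G(\zeta')\text{ for all }0<j<k)\le e^{(C-ck)/\ga}$.

(b) There is $\zeta\in(0,\zeta']$ such that for $s,s'\in G_+(\zeta)$
\[
P^k(s,-s')\le e^{-c/\ga}P^k(s,s'),\qquad\mu_k^{s,s'}\big(X_j\in G_+(\zeta')\text{ for all }0\le j\le k\big)\ge1-e^{-c/\ga}.
\]
\end{lem}

\begin{proof}
Replacing the boundary blocks by constants $\pm m_\beta$ changes the energy by at most $C/\ga$ in general, and by at most $C\zeta/\ga$ for blocks in $G_\pm(\zeta)$. After the replacement $\hat\Phi(u)=-\F(u)+{\rm const}+O(\ga^\infty)$. Here $u$ is continued by the two boundary values, and the constant does not depend on their signs. We apply Lemma \ref{L3}, with $u\equiv m_\beta$ in the lower bound.

If $u\sim\si$ and a block of $\si$ is not in $G_\pm(\zeta')$, then $\ga\sum(u_x\mp m_\beta)^2\ge c\zeta'^2$ on that block. With Lemma \ref{L1} this gives (a). By \eqref{2.1}, $\ga\F(u)>c_1$ when the boundary signs are opposite. When both are plus and some block is not in $G_+(\zeta')$, it gives $\ga\F(u)\ge\min(c_1,c\zeta'^2)$. For small $\zeta$ these costs exceed the errors $C\zeta$, and (b) follows. (For $k=1$ one only compares the interaction of the two boundary blocks.)
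\end{proof}

Choose $\zeta_1$ with the following property: if a block and its two neighbors are in $G_+(\zeta_1)$, the local fields in it lie in a half line $[h_0,\infty)$ on which $\tanh(\beta\,\cdot)$ has derivative at most $\varrho<1$. Fix $\zeta$ as given by Lemma \ref{L7}(b) for $\zeta'=\zeta_1$, and write $G_\pm$, $G$ for $G_\pm(\zeta)$, $G(\zeta)$. Let $\ell=\lfloor N/4\rfloor$. Let $w(s)$ be the $\mathbb P_s$-expectation of the sign of the first visit to $G$ at a time $\ge0$. Define $w^*$ in the same way for the reversed chain. Both are odd functions, equal to $\pm1$ on $G_\pm$.

\begin{lem}\label{L8}
Fix $\zeta'\in(0,\zeta]$. The following hold uniformly.

(a) Let $s\in G_+$. With $\mathbb P_s$-probability $1-o(1)$ the chain avoids $G_-$ up to time $10N$, and $X_k\in G_+(\zeta')$ for all $\ell<k\le5N$. Moreover $\pi(G_\pm(\zeta'))\to\frac12$.

(b) If $s,s'\in G_+$ and $N/2\le k\le3N$, then $p_k(s,s')=2+o(1)$ and $p_k(s,-s')=o(1)$.

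(c) For all $s,s'$ we have $p_N(s,s')=1+w(s)w^*(s')+o(1)$. For the all plus block $\mathbf 1$, both $w(\mathbf 1)$ and $w^*(\mathbf 1)$ tend to $1$.
\end{lem}

\begin{proof}
By Lemma \ref{L7}(a), for any fixed $\zeta_0$ and all $s$,
\begin{equation}\label{4.2}
\mathbb P_s\big(X_1,\dots,X_\ell\notin G(\zeta_0)\big)\le e^{-c\ell/\ga}.
\end{equation}

(a) By Lemma \ref{L7}(b), $\mathbb P_s(X_k\in G_-)\le e^{-c/\ga}$ for $k\le10N$. Take $\zeta_0\le\zeta'$ associated with $\zeta'$ by that lemma. By \eqref{4.2}, except with probability $e^{-c/\ga}$, the chain visits $G_+(\zeta_0)$ at some $j\le\ell$ and at some $j'\in(k,k+\ell]$. Apply Lemma \ref{L7}(b) between $j$ and $j'$, and sum over $j,j',k$. This proves the first claim. Together with \eqref{4.2} it shows that, from any starting point, $X_N\in G(\zeta')$ with probability $1-o(1)$. Hence $\pi(G(\zeta'))\to1$.

(b) Let $d_x=\mu_k^{\mathbf 1,\mathbf 1}(\si_x)-\mu_k^{s,s'}(\si_x)\in[0,2]$. Couple the two measures monotonically and use the single site DLR equations. By the choice of $\zeta_1$ and $\zeta$,
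\[
d_x\le\varrho\sum_yJ_\ga(x,y)d_y+2e^{-c/\ga}.
\]
By iteration $d_x=O(\ga^\infty)$ in the block $j=\lfloor k/2\rfloor$. So the laws $\nu^{s,s'}$ of $X_j$, for $s,s'\in G_+$, are within $o(1)$ of each other in total variation. Given $s,s',y,y'\in G_+$, there is then a state $b$ at which the four laws below have ratios $1+o(1)$. By the Markov property
\[
\frac{p_k(s,y')\,p_k(y,s')}{p_k(s,s')\,p_k(y,y')}=\frac{\nu^{s,s'}(b)\,\nu^{y,y'}(b)}{\nu^{s,y'}(b)\,\nu^{y,s'}(b)}=1+o(1).
\]
Clear the denominator on the left and sum against $\pi(y)\pi(y')$ over $G_+\times G_+$. By (a) for the chain and its reversal, $1+o(1)=(\frac12+o(1))p_k(s,s')$. The second claim now follows from Lemma \ref{L7}(b).

(c) Decompose the paths from $s$ to $s'$ at their first and last visits to $G$, at times $j$ and $N-j'$. By \eqref{4.2} and $p_k\le e^{C/\ga}$, the paths which do not have $j,j'\le\ell$ contribute $o(1)$ to $p_N(s,s')$. The others contribute the expectation of $p_{N-j-j'}(X_j,X^*_{j'})\mathbf 1_{\{j,j'\le\ell\}}$. Here $X$ and $X^*$ are independent forward and reversed chains, started at $s$ and $s'$ and stopped on hitting $G$. Now apply (b).

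Finally, $\mathbb P_{\mathbf 1}$ stochastically dominates $\mathbb P_s$ for $s\in G_+$. So by (a) the block $X_N$ has negative total spin with $\mathbb P_{\mathbf 1}$-probability $o(1)$. By \eqref{4.2} and (a), this probability is at least $\frac12(1-w(\mathbf 1))-o(1)$.
\end{proof}

Let $\eta_k$ be the sign of the last visit to $G$ at a time $\le k$. We say that there is a ``jump'' at $k$ if $\eta_k\ne\eta_{k-1}$, and we call $q$ the $\mathbb P$-probability of this event. Let $S_t=\pm1$ be the stationary process which changes sign at rate one.

\begin{prop}\label{P2}
We have $q=(1+o(1))R\kappa$. Under $\mathbb P$, the finite dimensional laws of $\eta_{\lfloor t/q\rfloor}$ converge to those of $S_t$, locally uniformly in the times.
\end{prop}

\begin{proof}
Let $\mathcal T_k$ be the event that, for some sign $b$, we have $X_k,X_{k+N}\in G_b$ and $X_{k-N}\in G_{-b}$, and the last visit to $G$ before $k$ is in $G_{-b}$. Consider an antiperiodic configuration as in Lemma \ref{L5}. The blocks at more than $CR$ sites from the zeros of $M_z$ are in $G$. Every block in $G$ has the sign of the average of $M_z$ on it, and these averages are monotone near each zero. Hence $\mathcal T_k$ occurs for exactly one $k$ in a period. By translation invariance,
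\[
\frac{1+o(1)}{3N}\sum_sP^{3N}(s,-s)=\sum_{s,s'}\mathbb P(\mathcal T_0,X_N=s'\mid X_{-N}=s)\,P^N(s',-s).
\]
By Lemma \ref{L8}(b) the right side is $(2+o(1))\mathbb P(\mathcal T_0)$. By Lemmas \ref{L5} and \ref{L8}, $\sum_sP^{3N}(s,s)\to2$. So \eqref{4.1} and Proposition \ref{P1} give $\mathbb P(\mathcal T_0)=(1+o(1))R\kappa$.

The event $\mathcal T_0$ implies a jump at $0$. Conversely, condition on a jump at $0$ and on the path back to the previous visit to $G$. If that visit is in $[-\ell,0)$, then $\mathcal T_0$ has conditional probability $1-o(1)$, by Lemma \ref{L8}(a) in both directions. The remaining case has probability at most $e^{-c\ell/\ga}=o(R\kappa)$. This proves the first claim.

Let $\alpha_k$ be the $\mathbb P$-probability of no jump in $[1,k]$, and let $\tau$ be the hitting time of $G_-$. For $s\in G_+$, Lemma \ref{L8} shows that $\mathbb P_s(\tau\le N)=o(1)$, and that the law of $X_N$ is within $o(1)$ of $\pi(\cdot\,|G_+)$. So $\mathbb P_s(\tau>k)$ does not depend on $s$ up to $o(1)$, and therefore equals $\alpha_k+o(1)$, uniformly in $k$. We now use the relation between hitting and return times, as in \cite{HLV}. By stationarity,
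\[
\alpha_k-\alpha_{k+1}=\mathbb P(\text{jump at }0,\text{ no jump in }[1,k])=q\,(\alpha_k+o(1)).
\]
Hence $\alpha_k=(1-q)^k+o(1)$ uniformly in $k$. By the strong Markov property, the successive waiting times between jumps, multiplied by $q$, converge to independent exponential variables of mean one.
\end{proof}

From now on the horizontal unit of length is
\begin{equation}\label{4.3}
\xi=R\lceil1/q\rceil=(1+o(1))/\kappa .
\end{equation}

\begin{prop}\label{P3}
Fix a positive integer $K$. Consider the segment $[0,K\xi)$ with constant boundary conditions $b,b'\in\{\pm1\}$ on its two sides, or with free ones, coded by $b=b'=0$. Then $Z^{+-}/Z^{++}\to\tanh K$. If $x_1/\xi,\dots,x_j/\xi$ converge to distinct points $t_1,\dots,t_j$ of $(0,K)$, then
\begin{equation}\label{4.4}
\av{\si_{x_1}\cdots\si_{x_j}}^{b,b'}\longrightarrow m_\beta^j\,\frac{E[(1+bS_0)(1+b'S_K)S_{t_1}\cdots S_{t_j}]}{E[(1+bS_0)(1+b'S_K)]}.
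\end{equation}
\end{prop}

\begin{proof}
Number the blocks from $0$ to $k$, including the boundary blocks if there are any. The Gibbs measure is $\mathbb P$ weighted by a function of $X_0$ times a function of $X_k$. These functions are even in the free case, and are the indicators of $b\mathbf 1$ and $b'\mathbf 1$ otherwise. So the law of $X_N,\dots,X_{k-N}$ has a density with respect to $\mathbb P$ proportional to
\[
\sum_s\nu(s)p_N(s,X_N)\sum_{s'}\nu'(s')p_N(X_{k-N},s')=(1+bw^*(X_N))(1+b'w(X_{k-N}))+o(1).
\]
Here $\nu,\nu'$ are even probabilities or the point masses at $b\mathbf 1,b'\mathbf 1$, and we used Lemma \ref{L8}(c). This expression is bounded, and with probability $1-o(1)$ it equals $(1+b\eta_N)(1+b'\eta_{k-N})+o(1)$. For $b,b'=\pm1$ its expectation is $p_k(b\mathbf 1,b'\mathbf 1)$, which therefore tends to $1+bb'e^{-2K}$. This gives the ratio of the partition functions.

By the DLR equations we may replace all the $\si_{x_i}$ by $\tanh(\beta\sum_{y\ne x_i}J_\ga(x_i,y)\si_y)$. By Lemma \ref{L8}(a), with $\zeta'$ arbitrarily small, each of these differs by $o(1)$ in probability from $m_\beta\eta_{\lfloor x_i/R\rfloor}$. Proposition \ref{P2} now gives \eqref{4.4}.
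\end{proof}

\section{Comparison with the nearest neighbor model}\label{S5}

We return to $\Z\times\Z$, whose sites are now denoted by $v,v'$. In this section and the next we assume
\begin{equation}\label{5.1}
\beta m_\beta^2\,\eps\,\xi\longrightarrow\la\in(0,\infty).
\end{equation}
For integers $r\ge2$ let $B_r=[-r\xi,r\xi)\times[-r,r)$ and $A_r=B_{2r}\setminus B_r$. A ``$K$-square'' is a translate of $[0,K\xi)\times[0,K)$, and a ``$K$-domino'' is the union of two $K$-squares with a common side. We consider three quantities:
\begin{itemize}
\item $\omega_r=1-Z^{+-}_{A_r}/Z^{++}_{A_r}$, where the two signs are the values of the spins outside $B_{2r}$ and inside $B_r$;
\item $\theta_r=\av{\si_0}^+_{B_r}$, the magnetization at the origin with plus boundary conditions;
\item $\chi_U=|U|^{-2}\sum_{v,v'\in U}\av{\si_v\si_{v'}}^{\rm free}_U$, for a $K$-domino $U$.
\end{itemize}
The ``reference model'' is the nearest neighbor Ising model with horizontal and vertical couplings $K_1,K_2$ (inverse temperature included) given by
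\[
e^{-2K_1}=1/\xi,\qquad K_2=\la/\xi .
\]
Let $\hat\omega_r,\hat\theta_r,\hat\chi_U$ be the same quantities in the reference model, except that the vertical bonds ending at a boundary spin have coupling $K_2/m_\beta$.

\begin{prop}\label{P4}
For fixed $r$ and $K$, the differences $\omega_r-\hat\omega_r$, $\theta_r-m_\beta\hat\theta_r$ and $\chi_U-m_\beta^2\hat\chi_U$ vanish as $\ga\to0$.
\end{prop}

\begin{proof}
Without vertical bonds, each region is a fixed finite family of independent segments, to which Proposition \ref{P3} applies. That proposition holds also for the chains of the reference model, with $m_\beta$ replaced by $1$, since they are two state Markov chains with jump probability $1/(1+\xi)$.

Let $V$ be the vertical part of $-\beta H_{\ga,\eps}$. By \eqref{5.1} it is bounded uniformly in $\ga$, so we may expand $e^V$ and take the limit term by term. Each term is a Riemann sum, over the horizontal positions of finitely many bonds, of products of correlations of segments. In $\chi_U$ the positions of $v,v'$ are summed as well. The summands are bounded, and they converge when the limiting positions are distinct. By dominated convergence each term has a limit in both models.

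In our model, \eqref{4.4} gives a factor $m_\beta$ for each spin which is not a boundary spin. So the limiting weight per unit length is $\lim\beta\eps\xi m_\beta^2=\la$ for an inner bond, and $\la/m_\beta$ for a boundary bond. These are the weights in the reference model. The only factors $m_\beta$ left come from the observables $\si_0$ and $\si_v\si_{v'}$.
\end{proof}

We use the following consequences of the exact solution \cite{MW,BGJS}. Define $K^*$ by $e^{-2K^*}=\tanh K$. If $K_2<K_1^*$, the two point function decays along the horizontal and vertical axes with exponential rates $2(K_1^*-K_2)$ and $2(K_2^*-K_1)$. If $K_2>K_1^*$, the spontaneous magnetization is
\[
\hat m=\big[1-(\sinh2K_1\sinh2K_2)^{-2}\big]^{1/8}.
\]
In our case $\hat m\to\mm(\la)$ for $\la>1$.

We also use, for both models, the random cluster representation \cite{Gr}. There $\theta_r$ is the wired probability that $0$ is connected to $B_r^c$. Similarly, $\omega_r$ is the probability that an open path crosses $A_r$ when the whole complement of $A_r$ is wired. By monotonicity, they bound from above the conditional probabilities of these events given the edges with no endpoint in $B_r$, respectively $A_r$.

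\begin{lem}\label{L9}
(a) If $\la<1$, then $\hat\omega_r\le Ce^{-cr}$, uniformly in small $\ga$.

(b) If $\la>1$, then
\[
\limsup_{r\to\infty}\,\limsup_{\ga\to0}\hat\theta_r\le\mm(\la),\qquad\liminf_{K\to\infty}\,\liminf_{\ga\to0}\hat\chi_U\ge\mm(\la)^2 .
\]
\end{lem}

\begin{proof}
(a) The two rates are $(2+o(1))(1-\la)/\xi$ and $\log(1/\la)+o(1)$. Correlations along an axis are supermultiplicative, so they are bounded by the pure exponentials with these rates. By the Messager--Miracle-Sol\'e inequality \cite{MMS},
\begin{equation}\label{5.2}
\av{\si_0\si_{(x,i)}}\le e^{-c\max(|x|/\xi,\,|i|)}.
\end{equation}
In any ferromagnet with fields $h\ge0$ we have $\av{\si_v}_h\le\sum_{v'}\tanh(h_{v'})\av{\si_v\si_{v'}}_0$. Indeed, switching on $h_{v'}$ increases $\av{\si_v}$ by at most $\tanh h_{v'}$ times the covariance of $\si_v$ and $\si_{v'}$. By the GHS inequality this covariance is at most its value at zero field.

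Regard $B_r$ and $B_{2r}^c$ as two single spins $s,s'$, so that $\hat\omega_r\le2\av{ss'}$. Let $h_v,h'_v$ be their couplings to $v\in A_r$. Using the above inequality twice,
\[
\av{ss'}\le\sum_{v,v'\in A_r}\tanh(h_v)\tanh(h'_{v'})\av{\si_v\si_{v'}}^{\rm free}_{A_r}.
\]
Both $\sum\tanh h_v$ and $\sum\tanh h'_v$ are at most $Cr$. So \eqref{5.2} gives $\hat\omega_r\le Cr^2e^{-cr}$.

(b) The planar dual has horizontal coupling $K_2^*$ and vertical coupling $K_1^*=O(1/\xi)$. Its decay rates are $(2+o(1))(\la-1)/\xi$ and $\log\la+o(1)$, so the proof of (a) applies to it. Thus, under any boundary conditions, a translate of $A_r$ has no dual crossing, and contains an open circuit around its hole, with probability at least $1-Ce^{-cr}$.

Work first in infinite volume. A dual circuit around $B_r$ meets the vertical axis at some height $j\ge r-1$, and so it crosses $(0,j)+A_{\lfloor j/4\rfloor}$. Summing over $j$, we see that with probability at least $1-Ce^{-cr}$ the outermost open circuit in $A_r$ exists and is connected to infinity. Given this circuit and its exterior, the measure inside is wired. The origin is then connected to the circuit with probability at least the plus magnetization in $B_{2r}$, which is at least $\hat\theta_{2r+1}$ by Griffiths' inequality. Hence $\hat m\ge(1-Ce^{-cr})\hat\theta_{2r+1}$. Since $\hat\theta_r$ decreases in $r$, the first claim follows.

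Now take the free measure in $U$ and $r=\lceil\sqrt K\rceil$. Consider the annuli $y+A_r$ with $y\in r\xi\Z\times r\Z$ and $y+B_{3r}\subset U$. All of them contain open circuits with probability at least $1-CK^2e^{-cr}$. The circuits of neighboring annuli meet, since their interiors overlap and neither can surround the other. So they all lie in one cluster.

For $v$ with $v+B_{10r}\subset U$, let $E_v$ be the event that $v$ is connected to the complement of $v+B_{4r}$. On $E_v$ the site $v$ belongs to the above cluster. Conditioning on the outermost open circuit in $v+A_{4r}$ shows that $E_v$ has probability at least $(1-Ce^{-cr})\hat m$. By the FKG inequality, two such sites are connected with probability at least $\hat m^2-CK^2e^{-cr}$. These sites fill a fraction $1-O(r/K)$ of $U$, and the second claim follows.
\end{proof}

\section{Block estimates}\label{S6}

Let $\phi$ be the infinite volume wired random cluster measure of \eqref{1.1}. It is translation invariant, and
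\[
m(\ga,\eps):=\mu^+_{\ga,\eps}(\si_0)=\phi(0\leftrightarrow\infty).
\]
We use the theorem of Liggett, Schonmann and Stacey \cite{LSS} in the following form. Suppose that each site, or each edge, of $\Z^2$ is good with conditional probability at least $1-d$, given the states of those beyond a fixed distance. Then the good ones dominate a Bernoulli process whose density tends to $1$ as $d\to0$.

\begin{prop}\label{P5}
Assume \eqref{5.1}. If $\la<1$, then $m(\ga,\eps)=0$ for all small $\ga$. If $\la>1$, then $m(\ga,\eps)\to m_\beta\mm(\la)$.
\end{prop}

\begin{proof}
Let $\la<1$. Tile the lattice by translates $y+B_r$, and call a tile good if no open path crosses $y+A_r$. Given the states of the distant tiles, a tile is good with probability at least $1-\omega_r$. By Proposition \ref{P4} and Lemma \ref{L9}(a), this is as close to $1$ as we wish if $r$ is large and then $\ga$ is small. So there is no infinite $*$-connected set of bad tiles. Since horizontal edges are shorter than $\xi$, there is no infinite open cluster.

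Let $\la>1$ and $\rho=m_\beta\mm(\la)$. Fix a small $d>0$. Below, $C$ does not depend on $d,r,K$. By Proposition \ref{P4} and Lemma \ref{L9}(b), we can choose $r$, and then a multiple $K$ of $3r$ with $3r/K\le d$, such that for small $\ga$ and all $K$-dominoes $U$
\begin{equation}\label{6.1}
\theta_r\le\rho+d,\qquad\chi_U\ge\rho^2-d .
\end{equation}
In particular $m(\ga,\eps)\le\rho+d$. The lower bound takes three steps. The use of the density of the largest cluster in a block event is borrowed from Pisztora \cite{Pi}.

\emph{Step 1: few sites are in large clusters.} Call $v$ ``long'' if it is connected to the complement of $v+B_r$. Given the edges with no endpoint in $v+B_r$, this has probability at most $\rho+d$. Split a $K$-square $S$ into classes modulo $3r\xi\Z\times3r\Z$. Each class has $k=(K/3r)^2$ sites, and their events depend on disjoint sets of edges. So the number of long sites in a class is dominated by a binomial variable with parameters $k$ and $\rho+d$. Its mean excess over $(\rho+d)k$ is thus at most $\sqrt k\le dk$. If $n_S$ is the fraction of long sites in $S$, we get
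\begin{equation}\label{6.2}
E\,(n_S-\rho-d)_+\le d .
\end{equation}
This holds under $\phi$ conditioned on the edges with no endpoint in $S+B_r$. It also holds under the free measure in a domino containing $S$, with all other edges closed.

\emph{Step 2: one cluster contains almost all of them.} Take the free measure in a domino $U$. Let $Y|U|$ be the size of its largest cluster, and $n_U$ its fraction of long sites. The cluster of a site which is not long has at most $|B_r|\le d|U|$ sites. Since $|U|^2\chi_U$ is the expected sum over $v$ of the size of the cluster of $v$, \eqref{6.1} and \eqref{6.2} give
\[
\rho^2-d\le E(Yn_U)+d\le(\rho+d)EY+2d .
\]
Thus $EY\ge\rho-Cd$. On the other hand $Y\le\max(n_U,d)$, so $E(Y-\rho)_+\le2d$. It follows that $E(\rho-Y)_+\le Cd$. Hence $Y\ge\rho-\sqrt d$ with probability at least $1-C\sqrt d$. This event is increasing, so the same bound holds under $\phi$ conditioned on the edges not contained in $U$.

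\emph{Step 3: gluing.} Tile the lattice by $K$-squares, and identify the dominoes of the tiling with the edges of $\Z^2$. Call $U=S\cup S'$ good if the open edges contained in $U$ form a cluster of at least $(\rho-\sqrt d)|U|$ sites, and if $n_S,n_{S'}\le\rho+\sqrt d$. This event depends only on the edges with an endpoint in $U+B_r$. By Steps 1 and 2, its conditional probability given all other edges is at least $1-C\sqrt d$.

The large cluster of a good domino consists of long sites. It therefore has at least $(\rho-3\sqrt d)|S|$ sites in each of the two squares. For small $d$ this is more than half of the long sites of that square. So the large clusters of two good dominoes with a common square intersect.

By \cite{LSS}, a given square $S$ starts an infinite path of good dominoes with probability at least $1-\varepsilon(d)$, where $\varepsilon(d)\to0$ as $d\to0$. In that case at least $(\rho-3\sqrt d)|S|$ sites of $S$ are connected to infinity. By translation invariance, for small $\ga$,
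\[
m(\ga,\eps)\ge(1-\varepsilon(d))(\rho-3\sqrt d).
\]
Letting $\ga\to0$ and then $d\to0$ ends the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The function $m(\ga,\eps)$ is nondecreasing in $\eps$, and it is positive exactly when $\mu^+_{\ga,\eps}\ne\mu^-_{\ga,\eps}$. So Proposition \ref{P5} gives $\beta m_\beta^2\,\eps_c(\ga)\,\xi\to1$. With \eqref{4.3} and the value of $\kappa$ in Proposition \ref{P1}, this is (i).

Proposition \ref{P5} also gives (ii) for $1<\la<\infty$. The case $\la\le1$ follows by monotonicity, since $\mm$ is continuous at $1$. For $\la=\infty$, monotonicity gives $\liminf m(\ga,\eps)\ge m_\beta$. By the mean field bound \cite{Th}, $m(\ga,\eps)$ is at most the largest root of
\[
m=\tanh\Big\{\beta\Big(2\eps+\sum_{y\ne0}J_\ga(0,y)\Big)m\Big\},
\]
and this root tends to $m_\beta$ as $\ga,\eps\to0$. This proves (ii).

By (i) and (ii), the condition in (iii) is sufficient for \eqref{1.3}. Passing to subsequences, we see that it is also necessary among functions $\eps(\ga)\to0$. Suppose instead that $\eps\ge\eps_0$ along a subsequence, with $0<\eps_0\le1$. Let $v$ be the site above the origin. In a finite volume with plus boundary conditions, Griffiths' inequality gives
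\[
\partial_\eps\av{\si_0}\ge\beta\big(\av{\si_v}-\av{\si_0}\av{\si_0\si_v}\big).
\]
For $\eps\le1$ the local fields are bounded, so $\av{\si_0\si_v}\le1-c$. Integrating over $[\ga,\eps_0]$ and taking the thermodynamic limit,
\[
m(\ga,\eps_0)\ge\big(1+c(\eps_0-\ga)\big)\,m(\ga,\ga).
\]
Since $m(\ga,\ga)\to m_\beta$ by (ii), \eqref{1.3} fails.

Finally, Theorem 1 of \cite{Ra} applies to ferromagnetic, translation invariant, summable and irreducible couplings on $\Z^2$. It states that, at any temperature, every translation invariant DLR measure is a convex combination of the plus and minus ones. Our couplings are irreducible for small $\ga$, because $J$ is then positive at two consecutive multiples of $\ga$. Every limit point of $\mu^{\rm per}_{\ga,\eps,\La}$ is a DLR measure invariant under translations and under spin flip. This gives \eqref{1.2}. \qed

\end{document}
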